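# A first-letter proof of factoriality and of the formula for $T(\mathcal M)$ for free products of von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Dykema's theorem on factoriality and the Connes $T$-invariant for free products of von Neumann algebras. It compares an estimate on the first letter of a word with the parallelogram law for two projections. With no extra work, the same argument proves factoriality under the sharp condition of Dykema and Ueda.

## Introduction.

In this paper we give a new proof of the main theorem of [D2], restated below as Theorem 2.3. The theorem concerns a free product
$$(\mathcal M,\phi)=(\mathcal M_1,\phi_1)*(\mathcal M_2,\phi_2)$$
with respect to faithful normal states, which need not be traces. It shows that $\mathcal M$ is a factor, and computes $T(\mathcal M)$, when the "expansion factors" of the two algebras have product at least $1$.

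Dykema's proof cuts a unitary into equivariant $\mathcal M_\iota$-valued Hilbert–Schmidt maps, indexed by words, and follows their norms as the words grow. To apply the theorem one must then bound the expansion factors from below, by a separate minimization argument. At about the same time, Barnett [B] treated algebras whose centralizers contain suitable unitaries.

The exact condition for factoriality was found by Dykema [D1, D3] for finite dimensional and certain other algebras, and by Ueda [U] in general. Those proofs use compressions of free products and the structure of the algebra generated by two free projections. Ueda's also uses the existence of states with diffuse centralizer. The recent work [G] on subalgebras of free products takes factoriality from [U].

Recall that Connes' invariant $T(\mathcal M)$ is the set of $t\in\mathbb R$ for which the modular automorphism $\sigma^\phi_t$ is inner [C]. The following notation is from [D2].

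**Definition 0.** For a faithful normal state $\psi$ on $\mathcal N$, put $I(\mathcal N,\psi)=\{t\in\mathbb R\mid\sigma_t^\psi=\mathrm{id}\}$.

Our proof uses none of the devices just mentioned, and no induction on the length of words. Its idea is as follows. Let $p_j\in\mathcal M_1$ and $q_k\in\mathcal M_2$ be the minimal projections that diagonalize the states, with weights $\lambda_j$ and $\mu_k$. If a unitary implements a modular automorphism and is not scalar off the meets $p_j\wedge q_k$, it gives rise to a unit vector $\eta$ such that
$$1\le\sum_j\lambda_j\|p_j\eta\|^2+\sum_k\mu_k\|q_k\eta\|^2
\qquad\text{and}\qquad
\|p_j\eta\|^2+\|q_k\eta\|^2\le1 .$$
The first inequality holds because every word begins in one algebra or the other. The second is the parallelogram law. Together they force each algebra to be $\mathbb C^2$ or $M_2(\mathbb C)$, and one inner product disposes of that case. Bessel's inequality then controls what happens under the meets.

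Several ingredients have earlier sources. The reduction to a unitary implementing $\sigma_t^\phi$ is from [D2]. Sorting words by their first letter goes back to Murray and von Neumann [MvN], and was used for free products by Avitzour [A] and Barnett [B]. Lemma 2.5 is a variant of Popa's argument with small projections [P], which Ueda adapted to states in [U, Proposition 3.1]. The role of the meets, and the inequality (4) below, were discovered in [D1, D3]. The step that I have not found elsewhere is Lemma 2.6.

In §1 we collect elementary facts about first letters and minimal projections. In §2 we prove the theorem. In §3 we record what else the proof gives, and what it does not.

## §1. First letters, blocks and atoms.

Let $\mathcal H=L^2(\mathcal M,\phi)$, with cyclic vector $\xi$, modular conjugation $J$ and modular group $(\sigma_t)$. Put $\mathcal H_\iota=\overline{\mathcal M_\iota\xi}$. A *reduced word* is a product $w=a_1\cdots a_n$, $n\ge1$, whose letters come alternately from $\ker\phi_1$ and $\ker\phi_2$, starting with either.

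By Voiculescu's construction [V], $\phi$ is faithful, and $1$ and the reduced words span a dense $*$-subalgebra of $\mathcal M$. The space $\mathcal H$ is the orthogonal sum of $\mathbb C\xi$ and the alternating tensor products of the spaces $\mathcal H_\iota\ominus\mathbb C\xi$, with $w\xi=a_1\xi\otimes\cdots\otimes a_n\xi$.

Let $Q_\iota$ be the projection onto the closed span of the vectors $w\xi$ whose first letter is *not* in $\mathcal M_\iota$. Let $P_\xi$ be the projection onto $\mathbb C\xi$, and put $P_\iota=Q_\iota+P_\xi$. Then $Q_\iota\mathcal H_\iota=0$, and
$$Q_1+Q_2=1-P_\xi,\qquad P_1+P_2=1+P_\xi. \tag{1}$$

We use two standard facts from modular theory [T, Chapter VIII].

- The fixed point algebra $\mathcal M_\phi$ of $(\sigma_t)$ consists of the elements $a$ with $\phi(ay)=\phi(ya)$ for all $y\in\mathcal M$.
- If $\sigma_t(a)=\gamma^{it}a$ for all $t$, then right multiplication $y\xi\mapsto ya\xi$ is a positive multiple of $Ja^*J$. It equals $Ja^*J$ when $a\in\mathcal M_\phi$.

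**Lemma 1.1.** *For $\iota=1,2$ the following hold.*

(i) *The restrictions of $\sigma_t$ to $\mathcal M_\iota$ and of $J$ to $\mathcal H_\iota$ are the modular automorphism and the modular conjugation of $\phi_\iota$.*

(ii) *$Q_\iota$ commutes with $J\mathcal M_\iota J$.*

(iii) *$P_\iota aP_\iota=\phi(a)P_\iota$ for $a\in\mathcal M_\iota$. Hence, for a projection $p\in\mathcal M_\iota$ and $\eta\in p\mathcal H$,*
$$\|Q_\iota\eta\|^2\le\|P_\iota\eta\|^2\le\phi(p)\|\eta\|^2, \tag{2}$$
*and the outer terms are equal only if $\eta\in pQ_\iota\mathcal H$.*

*Proof.* (i) If a reduced word $w$ has a letter outside $\mathcal M_\iota$, then $\phi(awb)=0$ for all $a,b\in\mathcal M_\iota$. So compression to $\mathcal H_\iota$ defines a normal $\phi$-preserving conditional expectation onto $\mathcal M_\iota$. By Takesaki's theorem [T, IX.4.2 and its proof], the existence of such an expectation implies (i).

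(ii) The space $Q_\iota\mathcal H$ is the closed span of the spaces $w\mathcal H_\iota$, for reduced words $w$ with neither end in $\mathcal M_\iota$. By (i), each of these is invariant under $J\mathcal M_\iota J$.

(iii) An element of $\ker\phi_\iota$ maps $P_\iota\mathcal H$ into the closed span of the words beginning in $\mathcal M_\iota$. This gives the identity. For $p\neq0$ it follows that $\phi(p)^{-1/2}pP_\iota$ and $\phi(p)^{-1/2}pQ_\iota$ are partial isometries. Apply their adjoints to $\eta$. ∎

A von Neumann algebra with a faithful normal state $\psi$ is the direct sum of a *diffuse part*, which has no minimal projections, and of type I factors, which we call *blocks*. By repeated halving, every nonzero projection in the diffuse part dominates nonzero projections on which $\psi$ is arbitrarily small.

In each block $B$, fix matrix units $(e_{kl})$ that diagonalize the density of $\psi$, so that $\psi(e_{kl})=\delta_{kl}\mu_l$. The $e_{kl}$ are eigenvectors of the modular group, and the $e_{ll}$ are fixed by it. We call the $e_{ll}$ *atoms* and the $\mu_l$ their *weights*, and we put
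$$\kappa(B)=\sum_l\frac1{\mu_l}.$$
This number is finite exactly when $B$ is finite dimensional.

## §2. The main theorem.

We first recall [D2, Definition 2.1], writing linear maps on the conjugate Hilbert space as conjugate-linear maps.

**Definition 2.1.** Let $\psi$ be a faithful normal state on $\mathcal N$. Let $\mathcal K=L^2(\mathcal N,\psi)$ have cyclic vector $\xi$, and put $P^\circ=1-P_\xi$. Call a bounded conjugate-linear map $\alpha:\mathcal K\to\mathcal N$ *admissible* if

- $\alpha(a^*\eta)=\alpha(\eta)a$ for all $a\in\mathcal N$ and $\eta\in\mathcal K$, and
- the maps $\alpha(\cdot)\zeta$, for unit vectors $\zeta\in\mathcal K$, have uniformly bounded Hilbert–Schmidt norms.

Put $\hat\alpha=\alpha(\cdot)\xi$. The *expansion factor* $\mathrm{ef}(\mathcal N,\psi)$ is the largest $C\in[0,\infty]$ such that
$$\|P^\circ\hat\alpha P^\circ\|_{HS}\ge C\,|\langle\hat\alpha(\xi),\xi\rangle|$$
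for every admissible $\alpha$.

We need this definition for only one map $\alpha$.

**Lemma 2.2.** *If $B$ is a finite dimensional block of $\mathcal N$, then $\mathrm{ef}(\mathcal N,\psi)\le\kappa(B)-1$.*

*Proof.* Let $e$ be the unit of $B$, and write $m=\psi(e)$ and $\kappa=\kappa(B)$. The map $\alpha(a\xi)=ea^*$ factors through the finite dimensional space $e\mathcal K$, and it is admissible. Using the orthonormal basis $\mu_l^{-1/2}e_{kl}\xi$ of $e\mathcal K$, we get
$$\|\hat\alpha\|_{HS}^2=\sum_{k,l}\frac{\mu_k}{\mu_l}=m\kappa .$$
Also $\hat\alpha(\xi)=e\xi$ and $\langle\hat\alpha(\eta),\xi\rangle=\langle e\xi,\eta\rangle$. So $\|\hat\alpha P_\xi\|_{HS}^2$, $\|P_\xi\hat\alpha\|_{HS}^2$ and $\langle\hat\alpha(\xi),\xi\rangle$ all equal $m$. Hence $\|P^\circ\hat\alpha P^\circ\|_{HS}^2=m\kappa-2m+m^2$, and
$$\mathrm{ef}(\mathcal N,\psi)^2\le1+\frac{\kappa-2}{m}\le1+\kappa(\kappa-2)=(\kappa-1)^2 .$$
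For the second inequality, note that $1/m=\kappa$ if $\dim B=1$, while otherwise $\kappa>2$ and $1/m\le\kappa$. ∎

**Theorem 2.3** ([D2, Theorem 2.5]). *Let $(\mathcal M,\phi)=(\mathcal M_1,\phi_1)*(\mathcal M_2,\phi_2)$, where the states are faithful and normal and*
$$\dim\mathcal M_1\ge2,\qquad\dim\mathcal M_2\ge2,\qquad\dim\mathcal M_1+\dim\mathcal M_2\ge5. \tag{3}$$
*If $\mathrm{ef}(\mathcal M_1,\phi_1)\,\mathrm{ef}(\mathcal M_2,\phi_2)\ge1$, with the convention $0\cdot\infty=0$, then $\mathcal M$ is a factor and*
$$T(\mathcal M)=I(\mathcal M,\phi)=I(\mathcal M_1,\phi_1)\cap I(\mathcal M_2,\phi_2).$$

We deduce this from a statement in which expansion factors do not appear.

**Proposition 2.4.** *Assume (3). Let $t\in\mathbb R$, and let $u\in\mathcal M$ be a unitary with $\mathrm{Ad}\,u=\sigma_t$. Then $\sigma_t=\mathrm{id}$. If $u$ is not scalar, then one of the two algebras has a one dimensional block, of weight $\lambda$, and the other has a finite dimensional block $B$, such that*
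$$(1-\lambda)\,\kappa(B)<1. \tag{4}$$

*Proof.* Let $(p_j)$ and $(q_k)$ be the atoms of $\mathcal M_1$ and $\mathcal M_2$, with weights $\lambda_j$ and $\mu_k$. Either family may be empty. By (3), all weights are less than $1$. Let $f_\iota$ be the unit of the diffuse part of $\mathcal M_\iota$, and put
$$g=1-\sum_{j,k}p_j\wedge q_k .$$
The projection $g$ commutes with every atom and dominates $f_1$ and $f_2$. All these projections lie in $\mathcal M_\phi$, so $u$ commutes with them.

**Lemma 2.5.** *$Q_\iota uf_\iota\xi=0$ for $\iota=1,2$.*

*Proof.* By Lemma 1.1(i) and (ii), the compression of $u^*Q_\iota u$ to $\mathcal H_\iota$ commutes with $J\mathcal M_\iota J$. It is therefore given by a positive element $h\in\mathcal M_\iota$. For every projection $e\in\mathcal M_\iota$, (2) gives
$$\|ehe\|\le\|Q_\iota ue\|^2=\|Q_\iota\sigma_t(e)\|^2\le\phi(e).$$
Suppose $hf_\iota\ne0$. Then for some $\varepsilon>0$ the spectral projection of $hf_\iota$ for $[\varepsilon,\infty)$ is nonzero. It dominates a nonzero projection $e$ with $\phi(e)<\varepsilon$, and $ehe\ge\varepsilon e$ is a contradiction. So $\|Q_\iota uf_\iota\xi\|^2=\phi(hf_\iota)=0$. ∎

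**Lemma 2.6.** *$ug$ is a scalar multiple of $g$.*

*Proof.* Choose $c\in\mathbb C$ so that $x=(u-c)g$ satisfies $\phi(x)=0$. Suppose that $x\neq0$, and put
$$\eta=x\xi/\|x\xi\|,\qquad \tau(y)=\langle y\eta,\eta\rangle .$$

The element $x$ commutes with the atoms, and the atoms lie in $\mathcal M_\phi$. So $\tau$ is a trace on the von Neumann algebra that they generate, and it vanishes on each $p_j\wedge q_k$. The parallelogram law $p\vee q-p\sim q-p\wedge q$ [T, V.1.6] now gives
$$\tau(p_j)+\tau(q_k)=\tau(p_j\vee q_k)\le1. \tag{5}$$

By Lemma 2.5, $Q_1f_1x\xi=Q_1(u-c)f_1\xi=0$. The vectors
$$Q_1p_j\eta=Q_1Jp_jJ\eta=Jp_jJQ_1\eta$$
are mutually orthogonal. Hence, by (2),
$$\|Q_1\eta\|^2=\sum_j\|Q_1p_j\eta\|^2\le\sum_j\lambda_j\tau(p_j).$$
The same holds for $Q_2$. Since $\eta\perp\xi$, (1) gives
$$1\le\sum_j\lambda_j\tau(p_j)+\sum_k\mu_k\tau(q_k). \tag{6}$$

Each sum in (6) is less than $1$, so both are nonzero. Thus $s_1=\sup_j\tau(p_j)$ and $s_2=\sup_k\tau(q_k)$ are positive. The right side of (6) is at most $s_1+s_2$, which is at most $1$ by (5). So equality holds at every step.

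In particular $\sum_j\lambda_j=1$, and $\tau(p_j)=s_1$ for all $j$. Thus $\mathcal M_1$ has no diffuse part and has exactly $1/s_1$ atoms. Likewise $\mathcal M_2$ has no diffuse part and has exactly $1/s_2$ atoms. Since $s_1+s_2=1$, each algebra has two atoms, and so is $\mathbb C^2$ or $M_2(\mathbb C)$.

By (3) we may assume that $\mathcal M_1=M_2(\mathbb C)$. Let $v=e_{12}$, so that $vv^*=p_1$, $v^*v=p_2$ and $\phi(v)=0$. The equality case of (2) gives $p_jx\xi\in p_jQ_1\mathcal H$ for $j=1,2$.

The vector $g\xi$ lies in the closed span of $\xi$ and the reduced words in $p_1-\lambda_1$ and $q_1-\mu_1$. So $p_jg\xi$ lies in the closed subspace $p_jP_1\mathcal H$. As $ug=x+cg$, we obtain
$$p_jg\xi\in d_j\,p_j\xi+p_jQ_1\mathcal H,\qquad p_jug\xi\in cd_j\,p_j\xi+p_jQ_1\mathcal H. \tag{7}$$
Here $d_j=\phi(p_jg)/\lambda_j$, which is positive because $\tau(p_j)>0$.

Take $j=2$ in (7), and multiply by $v$ on the left and by $v^*$ on the right. Right multiplication by $v^*$ preserves $Q_1\mathcal H$ by Lemma 1.1(ii), so
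$$vgv^*\xi\in d_2\,p_1\xi+vQ_1\mathcal H,\qquad vugv^*\xi\in cd_2\,p_1\xi+vQ_1\mathcal H .$$
By Lemma 1.1(iii), the spaces $\mathbb Cp_1\xi$, $p_1Q_1\mathcal H$ and $vQ_1\mathcal H$ are mutually orthogonal. Taking inner products with the vectors in (7) for $j=1$, we get
$$\phi(g\,v\,g\,v^*)=d_1d_2\lambda_1,\qquad\phi(g\,u^*vu\,g\,v^*)=|c|^2d_1d_2\lambda_1 .$$
But $u^*vu=\sigma_{-t}(v)$ is $v$ times a scalar of modulus $1$. So $|c|=1$, and $\|x\xi\|^2=(1-|c|^2)\phi(g)=0$. This contradiction proves the lemma. ∎

*Proof of Proposition 2.4, concluded.* If $g=1$, then $u$ is scalar and we are done. So let $g\neq1$. Choose an atom $p$ of the largest weight $\lambda$ that occurs in either algebra, say $p\in\mathcal M_1$.

If $p_j\wedge q_k\ne0$, then $\zeta=(p_j\wedge q_k)\xi$ is not orthogonal to $\xi$. So (1) and (2) give
$$\|\zeta\|^2<\|P_1\zeta\|^2+\|P_2\zeta\|^2\le(\lambda_j+\mu_k)\|\zeta\|^2 .$$
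Then $\lambda_j+\lambda>1$, which forces $p_j=p$. Therefore $g$ dominates the nonzero projection $e=1-p$. By Lemma 2.6 we may multiply $u$ by a scalar so that $ug=g$. Then
$$e\,(\sigma_t(y)-y)\,e=0\qquad(y\in\mathcal M). \tag{8}$$

For a reduced word $w$ with both ends in $\mathcal M_2$, the tensor description of $\mathcal H$ gives $\|ewe\xi\|=\phi(e)\|w\xi\|$. So $ewe=0$ only if some letter of $w$ is zero. Taking $y=b\in\ker\phi_2$ in (8) gives $\sigma_t(b)=b$. Taking next $y=bab$, with $b\ne0$ and $a\in\ker\phi_1$, gives $\sigma_t(a)=a$. Thus $\sigma_t=\mathrm{id}$, and $u$ is central.

Suppose that $u\ne1$, and let $z$ be the range projection of $u-1$. It is central, and $0\ne z\le1-g\le p$. For every unitary $v\in\mathcal M_1$ we have $z\le p\wedge vpv^*$, so $vpv^*=p$ by minimality. Hence $\mathbb Cp$ is a block of $\mathcal M_1$.

Since $z\le\sum_kq_k$, there is a block $B$ of $\mathcal M_2$ with an atom $e_{kk}$ such that $\zeta=ze_{kk}\xi$ is nonzero. Each vector $e_{lk}\zeta$ lies in $z\mathcal H\subseteq p\mathcal H$ and has norm $\|\zeta\|$. So (1) and (2) give
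$$\|P_2e_{lk}\zeta\|^2\ge(1-\lambda)\|\zeta\|^2 .$$
This is strict for $l=k$, because $\langle\zeta,\xi\rangle>0$.

By Lemma 1.1(iii), as $l$ varies, the operators $\mu_l^{-1/2}e_{kl}P_2$ are partial isometries with mutually orthogonal ranges. Bessel's inequality gives
$$\sum_l\mu_l^{-1}\|P_2e_{lk}\zeta\|^2\le\|\zeta\|^2 .$$
The last two displays show that $\kappa(B)$ is finite and that (4) holds. ∎

*Proof of Theorem 2.3.* Proposition 2.4 gives $T(\mathcal M)=I(\mathcal M,\phi)$. By Lemma 1.1(i), this set equals $I(\mathcal M_1,\phi_1)\cap I(\mathcal M_2,\phi_2)$.

If $\mathcal M$ were not a factor, we could apply the proposition with $t=0$ to a nonscalar central unitary. Lemma 2.2, applied to the two blocks in (4), would show that both expansion factors are finite and that
$$\mathrm{ef}(\mathcal M_1,\phi_1)\,\mathrm{ef}(\mathcal M_2,\phi_2)\le\Big(\frac1\lambda-1\Big)\big(\kappa(B)-1\big)<\frac{1-\lambda}{\lambda}\cdot\frac{\lambda}{1-\lambda}=1 .$$
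This contradicts the hypothesis. ∎

## §3. What the proof gives, and its limits.

**Remark 3.1.** Under (3) alone, Proposition 2.4 gives the formula for $T(\mathcal M)$. It also shows that $\mathcal M$ is a factor unless some pair of blocks satisfies (4). By [D3] and [U, Theorem 4.1], such a pair does produce a finite dimensional summand of $\mathcal M$. So the condition for factoriality proved here is the exact one.

**Examples 3.2.** Assume (3). No expansion factor has to be computed in the following cases.

(i) If no minimal projection has weight greater than $\frac12$, then $\mathcal M$ is a factor. Here $g=1$, and the proof ends with Lemma 2.6.

(ii) If neither algebra has a one dimensional block, then $\mathcal M$ is a factor. This covers $M_2(\mathbb C)*M_2(\mathbb C)$ with arbitrary faithful states, which was left open in [D2, Remark 4.1] and settled in [D3].

(iii) The trace on $M_2(\mathbb C)$ has $\kappa=4$. So its free product with $\mathbb C^2$, with weights $\lambda\ge\frac12$ and $1-\lambda$, is a factor for $\lambda\le\frac34$. This is the full range found in [D1], whereas the hypothesis of Theorem 2.3 holds only for $\lambda=\frac12$.

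In each case, if one of the states is not a trace, then $T(\mathcal M)\ne\mathbb R$ and the factor is of type III.

**Remark 3.3.** The argument does not exclude type III$_0$ or prove fullness; for these see [U]. It treats only unitaries that implement modular automorphisms, which is all that Theorem 2.3 requires. The auxiliary Proposition 2.6 of [D2] allows any state-preserving inner automorphism that leaves both algebras invariant.
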